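\documentclass[aps,prl,onecolumn,footinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\tr{{\rm tr\,}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\bB{{\mathbf B}}
\def\bb{{\mathbf b}}
\def\be{{\mathbf e}}
\def\bk{{\mathbf k}}
\def\bmg{{\mathbf m}}
\def\br{{\mathbf r}}
\def\bx{{\mathbf x}}
\def\ri{{\mathrm i}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}
\newcommand{\step}[2]{\par\medskip\textbf{Step #1:} \underline{#2}.\par}

\begin{document}

\title{The Hohenberg--Kohn theorem in non-collinear spin-polarized density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extent to which the ground state spin-polarized density determines the external potential and magnetic field has been unsettled since the work of von Barth and Hedin. We answer this question for any number of electrons with Coulomb interaction. Besides an additive constant, there are only two freedoms: the potential felt by a locally unoccupied spin state, and a uniform field in collinear systems. In particular, for two or more electrons in a real-analytic non-collinear field, the Hohenberg--Kohn theorem holds without exception. An explicit spin spiral shows that these statements fail without interaction, so that the Kohn--Sham potential of a non-collinear density need not be unique.
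\end{abstract}
\maketitle

Density functional theory (DFT) rests on two facts: the set of admissible densities is known, and a ground state density determines its potential \cite{HK,Lieb}. For spin-polarized DFT (SDFT), introduced by von Barth and Hedin \cite{vBH}, the admissible densities were characterized by Gontier \cite{Gontier}. The second fact is known to admit exceptions in SDFT, but these have not been classified. In this letter we classify them for interacting electrons. As usual in SDFT, the magnetic field is coupled to the spins only.

Let $\cV$ be the set of fields $W=V+\sigma\cdot\bB$ of Hermitian $2\times2$ matrices with entries in $L^p(\R^3)+L^\infty(\R^3)$ for some $p>2$, where $\sigma=(\sigma^x,\sigma^y,\sigma^z)$ are the Pauli matrices. This class contains the potentials of point nuclei. For a matrix field $A$, we write $A_i$ for $A(\bx_i)$ acting on the $i$-th spin. The Hamiltonian
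\[
H(W):=\sum_{i=1}^N\Big(-\frac12\Delta_i+W_i\Big)+\lambda w,\qquad w:=\sum_{i<j}\frac1{|\bx_i-\bx_j|},
\]
is self-adjoint on $H^2(\R^{3N},(\C^2)^{\otimes N})$. The physical coupling is $\lambda=1$, and $\lambda=0$ is the Kohn--Sham system. A pure ground state is a minimizer of the energy among normalized antisymmetric functions, and a mixed ground state is a mixture $\sum_a p_a|\Psi_a\rangle\langle\Psi_a|$ of pure ones, with $p_a>0$. No gap or non-degeneracy is assumed. The spin-polarized density $R=\frac12(\rho+\sigma\cdot\bmg)$ of a state is the field of non-negative matrices such that $\sum_iA_i$ has expectation $\int\tr(AR)$ for all bounded $A$. It is called saturated where $\det R=0$, that is, where $|\bmg|=\rho$. A vector field is collinear if it is almost everywhere parallel to a fixed axis. Our question is:

\medskip
\textit{If $H(W)$ and $H(W')$ have ground states with the same $R$, what can $W'-W$ be?}
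\medskip

Without magnetic field, the difference is a constant \cite{HK,Lieb,GarrigueUC}. With spin, there are two classical exceptions. First, a non-negative potential $U$ with $UR=0$ can be added without changing the ground state. This applies to every one-electron state \cite{vBH} and to fully polarized states. Second, a small uniform field along the axis of a collinear $\bB$ does not change an isolated non-degenerate ground state, as observed by Capelle and Vignale \cite{CV} and by Eschrig and Pickett \cite{EP}.

Eschrig and Pickett also pointed out a third possibility. A state could have definite numbers of up and down spins along an axis $\be(\bx)$ that varies in space, and it would then be insensitive to the field $\be$. Gidopoulos \cite{Gidopoulos} showed that the corresponding operator cannot commute with the Hamiltonian, and argued on this basis for uniqueness, with or without interaction. His argument explicitly sets aside the case where the two operators share the ground state without commuting. On lattices, there are further exceptions \cite{Ullrich}, and a generic uniqueness theorem was recently obtained in \cite{Marques}. In the continuum, the strongest rigorous result we know of is due to Garrigue \cite{GarrigueHK}: for potentials in $\cV$, one has $V'-V=c+\chi|\bB'-\bB|$, where $\chi$ is a measurable function with values in $\{-1,-1+2/N,\dots,1\}$. This relation puts no restriction on $\bB'-\bB$. We refer to \cite{Penz} for a review.

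Our main theorem says that, for interacting electrons, the two classical exceptions are the only ones.

\begin{theorem}
Let $N\ge1$, $\lambda\neq0$ and $W,W'\in\cV$. Assume that $H(W)$ and $H(W')$ have pure or mixed ground states with the same spin-polarized density $R$. Then, for some $c\in\R$, one of the following holds.

\noindent 1) $(W'-W-c)R=0$ almost everywhere. In particular, $W'=W+c$ wherever $R$ is not saturated.

\noindent 2) $W'-W=c+\sigma\cdot\bb$ for a constant vector $\bb\ne0$. In this case $\bmg$ is parallel to $\bb$, and either $\bB$ is parallel to $\bb$, or $\bB$ is uniform and $\bmg=0$.
\end{theorem}

In the second case, both $\bB$ and $\bmg$ are collinear. For non-collinear systems, uniqueness can therefore fail only through saturation. The interaction also prevents saturation wherever the direction of the field varies.

\begin{corollary}
Let $N\ge2$ and $\lambda\ne0$. Let $R$ be a ground state density of $H(W)$, where $W\in\cV$ and $\bB$ is not collinear.

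\noindent 1) $R$ determines $W$ in $\cV$ up to an additive constant if and only if $|\bmg|<\rho$ almost everywhere.

\noindent 2) This is the case if $\bB$ is $C^1$ on an open set of full measure and $\sum_j|\bB\times\partial_j\bB|>0$ almost everywhere. In particular, it is the case if $\bB$ is real-analytic on a connected open set of full measure.
\end{corollary}

No regularity is required of $V$ or of the competing potential. We do not know whether a non-collinear field outside the scope of part 2) can produce saturation on a set of positive measure. The assumption $\lambda\neq0$ is essential, because the possibility raised by Eschrig and Pickett does occur in Kohn--Sham systems.

\begin{theorem}
Let $\lambda=0$ and let $N$ be even. There are a bounded real-analytic $W$ and a spiral $\be(\bx)=(\sin\xi\cdot\bx,0,\cos\xi\cdot\bx)$, $\xi\neq0$, such that the operators $H(W+t\,\sigma\cdot\be)$ have the same non-degenerate ground state for all small $|t|$. Its density is nowhere saturated, and neither $\bmg$ nor $\bB$ is collinear.
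\end{theorem}

The proof of Theorem 1 uses the cusp of the wave function \cite{Kato} at points where all the electrons meet. There, the interaction appears one order earlier than the external potential. We show that the cusp is compatible with a varying spin axis only if any two spins are opposite, which is impossible for three electrons. The Coulomb singularity was used in a related spirit by Friesecke \cite{Friesecke}, to prove that the one-body density matrix has infinite rank.

\begin{proof}[Proof of Theorem 1]
~\\
\indent We deduce the theorem from the following statement.

\medskip\noindent
$(*)$ \textit{Let $N\ge2$, let $\Psi$ be a pure ground state of $H(W)$, and let $U$ be a measurable field of Hermitian matrices with $\sum_iU_i\Psi=0$. Then either $UR_\Psi=0$ a.e., or $U$ is a constant non-scalar matrix and $\det R_\Psi>0$ a.e.}
\medskip

The deduction is Step 1. Steps 2--5 prove $(*)$ for $N\geq3$. Two electrons require one more order in the expansion and are treated in Steps 6--10. We write $E$ for the ground state energy and $\sigma^\pm=\frac12(\sigma^x\pm\ri\sigma^y)$. Three facts are used repeatedly.

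(UC) Let $W\in\cV$, and let $\Phi\in H^2$, antisymmetric or not, solve $H(W)\Phi=E\Phi$. If $\Phi$ vanishes on a set of positive measure, or if $\int_{|X-X_0|<\eps}|\Phi|^2=O(\eps^k)$ for all $k$ at some point $X_0$, then $\Phi=0$. This is Garrigue's unique continuation theorem \cite[Sec.~1.2, Cor.~1.4]{GarrigueUC}.

(Z) The derivatives of order at most $k$ of a function in $W^{k,1}_{\rm loc}$ vanish a.e.\ on its zero set \cite{EG}.

(P) If $F$ is a polynomial, $k$ is an odd integer, and $|\bx_i-\bx_j|^kF$ extends smoothly near some point where $\bx_i=\bx_j$, then $F=0$. This is seen by restricting to lines through that point.

\step{1}{$(*)$ implies the theorem}
Let $\Gamma=\sum p_a|\Psi_a\rangle\langle\Psi_a|$ and $\Gamma'$ be the two ground states, with energies $E$ and $E'$. Using each as a trial state for the other Hamiltonian gives $E'-E=\int\tr((W'-W)R)$. Hence every $\Psi_a$ is also a ground state of $H(W')$, and $\sum_iU_i\Psi_a=0$ for $U:=W'-W-(E'-E)/N$. If $UR_{\Psi_a}=0$ for all $a$, which is automatic when $N=1$, we are in case 1).

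Otherwise, $(*)$ shows that $W'-W=c+\sigma\cdot\bb$ with $\bb\neq0$, and that $\det R_{\Psi}>0$ a.e.\ for one of the $\Psi_a$, which we call $\Psi$. Take the $z$-axis along $\bb$. All the $\Psi_a$ are eigenvectors of $\sum_i\sigma_i^z$, so $\bmg$ is parallel to $\bb$. The transverse field $\bB_\perp$ gives the only terms of $H(W)$ that change the eigenvalue of $\sum_i\sigma_i^z$. Therefore $\sum_i(\sigma\cdot\bB_\perp)_i\Psi_a=0$, and $(*)$ applied to $\Psi$ shows that $\bB_\perp$ is constant.

If this constant is not zero, then $\sum_i\sigma_i^\pm\Psi_a=0$, so every $\Psi_a$ is a singlet and $\bmg=0$. The term $\sum_i(\sigma\cdot\bB)_i\Psi$ is then orthogonal to the singlets, while the other terms of the Schr\"odinger equation are singlets. It therefore vanishes, and $(*)$ shows that $\bB$ is uniform.

\step{2}{Expansion of $\Psi$ where all the electrons meet}
Expansions of this type go back to Bers \cite{Bers} and, for Coulomb potentials, to \cite{HHS}. We give a proof for our rough potentials. Almost every $\bx_0$ satisfies $\|W-W(\bx_0)\|_{L^{3/2}(|\bx-\bx_0|<\eps)}=o(\eps^2)$. Fix such a point and translate it to $0$. With $\mathbb B$ the unit ball of $\R^{3N}$, set
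\[
\|u\|_\eps:=\|u(\eps\,\cdot)\|_{H^1(\mathbb B)},\qquad |u|_\eps:=\eps^2\|u(\eps\,\cdot)\|_{H^{-1}(\mathbb B)} .
\]
We claim that there is a non-zero spinor-valued harmonic polynomial $P$, homogeneous of some degree $d$, such that
\begin{equation}\label{exp}
\|\Psi-P-Q\|_\eps=O(\eps^{d+3/2}),\qquad Q=Q^0+\sum_{i<j}|\bx_i-\bx_j|Q^{ij}.
\end{equation}
Here $Q^0$ is a harmonic polynomial, homogeneous of degree $d+1$, and $Q^{ij}$ is the homogeneous polynomial of degree $d$ with
\begin{equation}\label{Qij}
\Delta\big(|\bx_i-\bx_j|Q^{ij}\big)=2\lambda P/|\bx_i-\bx_j| .
\end{equation}
In particular, $\Delta Q=2\lambda wP$. Equation (\ref{Qij}) has a unique solution, because $q\mapsto|\bx_i-\bx_j|\Delta(|\bx_i-\bx_j|q)$ maps the homogeneous polynomials of degree $d$ into themselves and is injective by (P).

The three-dimensional Sobolev inequality, in the variable $\bx_i$ or $\bx_i-\bx_j$, gives
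\begin{equation}\label{mult}
|wu|_\eps\le C\eps\|u\|_\eps,\qquad |W_iu|_\eps\le C\eps^2\|u\|_\eps,\qquad |(W-W(0))_iu|_\eps\le o(\eps^2)\|u\|_\eps .
\end{equation}
We also need two standard approximation properties of functions $u\in H^1(\mathbb B)$. Put $\eps_j=2^{-j}$.

(a) If $|\Delta u|_\eps=O(\eps^\beta)$ with $\beta\notin\mathbb Z$, then $\|u-h\|_\eps=O(\eps^\beta)$ for a harmonic polynomial $h$ of degree less than $\beta$ (with $h=0$ if $\beta<0$).

(b) If $|\Delta u|_\eps=o(\eps^\beta)$ with $\beta\in\mathbb N$, then $\|u-h_j\|_{\eps_j}=o(\eps_j^\beta)$ for polynomials $h_j$ of degree at most $\beta$.

To prove them, let $u_j$ be the harmonic function in $\eps_j\mathbb B$ with the boundary values of $u$. Set $v_0=u_0$ and $v_j=u_j-u_{j-1}$. Then $\|u-u_j\|_{\eps_j}$ and $\|v_j\|_{\eps_j}$ are $O(\eps_j^\beta)$ in case (a) and $o(\eps_j^\beta)$ in case (b). Write $v_j=v_j^<+v_j^>$, where $v_j^<$ is the Taylor polynomial of degree $\lfloor\beta\rfloor$. Homogeneous harmonic polynomials of different degrees are orthogonal in $H^1(\mathbb B)$, so
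\[
\|v_j^>\|_\eps\le(\eps/\eps_j)^{\lfloor\beta\rfloor+1}\|v_j\|_{\eps_j}\quad(\eps\le\eps_j),\qquad
\|v_j^<\|_\eps\le(\eps/\eps_j)^{\lfloor\beta\rfloor}\|v_j\|_{\eps_j}\quad(\eps\ge\eps_j).
\]
Summing geometric series gives (a) with $h=\sum_jv_j^<$, and (b) with $h_j=\sum_{i\le j}v_i^<$.

Now let $d:=\sup\{\beta:\|\Psi\|_\eps=O(\eps^\beta)\}\ge-3N/2$. It is finite by (UC). Choose a non-integer $\beta\in(d-\frac12,d)$. By (\ref{mult}) and (a), $\|\Psi-h\|_\eps=O(\eps^{\beta+1})$ for a harmonic polynomial $h$ of degree less than $\beta+1$. Since $\beta+1>d$, we have $h\neq0$, and the lowest homogeneous part $P$ of $h$ has degree $d$. Thus $\|\Psi-P\|_\eps=O(\eps^{d+1/2})$. The function $u=\Psi-P-\sum|\bx_i-\bx_j|Q^{ij}$ satisfies
\[
\Delta u=2\lambda w(\Psi-P)+2\Big(\sum_iW_i-E\Big)\Psi,
\]
so $|\Delta u|_\eps=O(\eps^{d+3/2})$. Apply (a) once more. The resulting polynomial $Q^0$ has no term of degree at most $d$, because $\|u\|_\eps=O(\eps^{d+1/2})$. This proves (\ref{exp}).

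\step{3}{The cusp forbids a varying spin axis}
Let $\Omega\subset\R^3$ be open, let $\be\in H^2_{\rm loc}(\Omega)$ be a field of unit vectors, and set $Z=\sigma\cdot\be$. Suppose that, for a measurable set $K\subset\Omega$ and a real number $n$,
\begin{equation}\label{axis}
\sum_iZ_i\Psi=n\Psi\quad\text{a.e. on }K^N .
\end{equation}
We claim that $\nabla\be=0$ a.e.\ on $K$, except possibly when $N=2$ and $n=0$.

By (Z), the Laplacian of $(\sum_iZ_i-n)\Psi$ vanishes a.e.\ on $K^N$. Inserting the Schr\"odinger equation and (\ref{axis}), we get
\begin{equation}\label{first}
\sum_i\big((\nabla Z)_i\cdot\nabla_i+Y_i\big)\Psi=0\quad\text{a.e. on }K^N,\qquad Y:=\tfrac12\Delta Z+[Z,W].
\end{equation}
Almost every $\bx_0\in K$ is a point as in Step 2, a density point of $K$, a Lebesgue point of $Y$, and a point where $\nabla Z\in H^1_{\rm loc}$ is differentiable in the $L^2$ sense \cite{EG}. Translate such a point to $0$, and rotate the spins so that $Z(0)=\sigma^z$. Then
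\[
\nabla Z(0)=\alpha\sigma^++\bar\alpha\sigma^-,\qquad \alpha:=\nabla(e_x-\ri e_y)(0)\in\C^3 .
\]
Let $\Psi_\eps=\eps^{-d}\Psi(\eps\,\cdot)$. By (\ref{exp}), $\Psi_\eps=P+\eps Q+o(\eps)$ in $H^1(\mathbb B)$. After rescaling, (\ref{first}) reads $T^\eps\Psi_\eps=0$ outside a subset of $\mathbb B$ whose measure tends to zero. Here $T^\eps=T_0+\eps T_1+\eps T_2^\eps$, where
\[
T_0=\sum_i(\nabla Z(0))_i\cdot\nabla_i,\qquad T_1=\sum_i\big(\bx_i\cdot(\nabla^2Z(0))_i\nabla_i+Y(0)_i\big),
\]
and the coefficients of the first order operator $T_2^\eps$ tend to zero in measure. Taking limits in measure in this equation and in (\ref{axis}) gives
\begin{equation}\label{orders}
\sum_i\sigma_i^zP=nP,\qquad T_0P=0,\qquad T_0Q+T_1P=0 .
\end{equation}
Applying $\Delta$ to the last identity, we obtain $2\lambda[T_0,w]P+[\Delta,T_1]P=0$. The second term is a polynomial, while
\[
[T_0,w]P=-\sum_{i<j}\frac{(\bx_i-\bx_j)\cdot\big(\alpha(\sigma_i^+-\sigma_j^+)+\bar\alpha(\sigma_i^--\sigma_j^-)\big)P}{|\bx_i-\bx_j|^3}.
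\]
Since $\lambda\ne0$, (P), used at a point where only $\bx_i$ and $\bx_j$ coincide, shows that each numerator vanishes. In particular $[\Delta,T_1]P=0$. The raising and lowering terms lie in different eigenspaces of $\sum_i\sigma_i^z$, so they vanish separately. If $\alpha\neq0$, we conclude that
\begin{equation}\label{pairs}
(\sigma_i^\pm-\sigma_j^\pm)P=0\quad\text{and}\quad(\sigma_i^z+\sigma_j^z)P=0\qquad\text{for all }i\ne j,
\end{equation}
the last operator being the commutator of the first two. For $N\ge3$, the pairs $12$, $13$ and $23$ give $\sigma_1^zP=0$, which contradicts $P\ne0$. For $N=2$, we get $n=0$. The claim follows.

\step{4}{Decomposition along the eigenvalues of $U$}
From now on, $U$ is as in $(*)$. Since $(e^{\ri tU})^{\otimes N}\Psi=\Psi$, the group $e^{\ri tU}$ commutes with the one-body density matrix of $\Psi$, whose non-zero eigenvalues have finite multiplicity. We can therefore choose a Schmidt decomposition
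\begin{equation}\label{schmidt}
\Psi=\sum_k\phi_k(\bx_1)\otimes\eta_k(\bx_2,\dots,\bx_N),\qquad U\phi_k=\mu_k\phi_k,\quad\mu_k\in\R,
\end{equation}
with orthonormal $\phi_k$ and orthogonal non-zero $\eta_k$. Any subseries of (\ref{schmidt}) is obtained from $\Psi$ by an orthogonal projection acting on the last $N-1$ particles. Hence $\phi_k\in H^2(\R^3,\C^2)$, so $\phi_k$ is continuous, and every subseries can be differentiated twice in $\bx_1$ term by term.

Let $\Lambda$ be the countable set of the $\mu_k$. Let $\Pi^\mu(\bx)$ be the orthogonal projector of $\C^2$ onto the span of the vectors $\phi_k(\bx)$ with $\mu_k=\mu$. For a.e.\ $\bx$, these projectors are mutually orthogonal, so at most two of them are non-zero. We have
\[
\Psi=\sum_{\vec\mu\in\Lambda^N}\Psi^{\vec\mu},\qquad\Psi^{\vec\mu}:=\Pi^{\vec\mu}\Psi,\qquad\Pi^{\vec\mu}:=\Pi_1^{\mu^1}\cdots\Pi_N^{\mu^N},
\]
and $\Psi^{\vec\mu}=0$ unless $\mu^1+\dots+\mu^N=0$. If $\Lambda$ has a single element, this element is $0$, and $UR_\Psi=0$. We assume henceforth that $\Lambda$ has at least two elements.

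\step{5}{$(*)$ holds for $N\ge3$}
We first show that
\begin{equation}\label{range}
\partial^\beta\phi_k(\bx)\in{\rm Ran}\,\Pi^{\mu_k}(\bx)\quad\text{a.e., for }|\beta|\le2 .
\end{equation}
Put $\mu=\mu_k$. The assertion is trivial where $\Pi^\mu=1$, and follows from (Z) where $\Pi^\mu=0$. The remaining set is covered, up to a null set, by countably many sets $K$ on which the ranks of all the $\Pi^\nu$ are constant and a fixed $\phi_l$ with $\mu_l=\mu$ does not vanish. On $\Omega=\{\phi_l\neq0\}$, define $Z=2\phi_l\phi_l^*/|\phi_l|^2-1\in H^2_{\rm loc}$, so that $\Pi^\mu=\frac12(1+Z)$ on $K$.

If all the other $\Pi^\nu$ vanish on $K$, then (\ref{axis}) holds with $n=N$. Otherwise $U=\frac12(\mu+\nu)+\frac12(\mu-\nu)Z$ on $K$ for some $\nu\ne\mu$, and (\ref{axis}) holds again. By Step 3 and (Z), the first and second derivatives of $Z$ vanish a.e.\ on $K$. Applying (Z) to $(1-Z)\phi_k$ gives (\ref{range}).

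By (\ref{schmidt}) and (\ref{range}), $\Delta_1\Pi_1^\mu\Psi=\Pi_1^\mu\Delta_1\Psi$. The same holds for every particle, so $\Delta\Psi^{\vec\mu}=\Pi^{\vec\mu}\Delta\Psi$ and $\Psi^{\vec\mu}\in H^2$. Next, $\Pi^{\vec\mu}W_i\Pi^{\vec\nu}$ vanishes unless $\mu^j=\nu^j$ for all $j\ne i$. If the entries of both $\vec\mu$ and $\vec\nu$ sum to zero, this forces $\vec\mu=\vec\nu$. Applying $\Pi^{\vec\mu}$ to the Schr\"odinger equation thus gives
\begin{equation}\label{flat}
H(\widetilde W)\Psi^{\vec\mu}=E\Psi^{\vec\mu},\qquad\widetilde W:=\sum_\mu\Pi^\mu W\Pi^\mu\in\cV .
\end{equation}
Every $\mu\in\Lambda$ is the first entry of some $\vec\mu$ with $\Psi^{\vec\mu}\neq0$. By (UC), $\Pi^\mu\ne0$ a.e. Hence $\Lambda=\{\mu,\nu\}$, the projector $\Pi:=\Pi^\mu$ has rank one a.e., $U=\mu\Pi+\nu(1-\Pi)$, and $\det R_\Psi>0$ a.e.

It remains to show that $\Pi$ is constant. Let $f$ be a smooth scalar function on the rank-one projectors. The map $F(z)=f(zz^*/|z|^2)z$, with $F(0)=0$, is Lipschitz on $\C^2$, smooth away from $0$, and linear on each complex line through $0$. By the chain rule, if $\psi\in H^1$ and if $\psi$ and its first derivatives take values in ${\rm Ran}\,\Pi$, then $f(\Pi)\psi=F(\psi)$ has gradient $f(\Pi)\nabla\psi$. By (\ref{range}), this applies to $\phi_k$ and $\partial_j\phi_k$ when $\mu_k=\mu$, so $\Delta(f(\Pi)\phi_k)=f(\Pi)\Delta\phi_k$.

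Consequently, $f(\Pi(\bx_1))\Psi^{\vec\mu}$ is another $H^2$ solution of (\ref{flat}) when $\mu^1=\mu$. By (UC), $f(\Pi)$ is either zero a.e.\ or non-zero a.e. Since $f$ is arbitrary, $\Pi$ is constant.

\step{6}{Reduction for $N=2$}
In the rest of the proof, $N=2$. The quadratic form of $H(W)-E$ is non-negative on antisymmetric functions. So if $\Psi$ is a sum of two antisymmetric $H^1$ functions that are orthogonal for this form, both solve the Schr\"odinger equation.

Let $\mu\in\Lambda\setminus\{0\}$ and $\widehat\Pi=\Pi^\mu+\Pi^{-\mu}$. The function $\Phi=\widehat\Pi_1\Psi=\widehat\Pi_2\Psi$ is non-zero and antisymmetric, with $\nabla_1\Phi=\widehat\Pi_2\nabla_1\Psi$ and $\nabla_2\Phi=\widehat\Pi_1\nabla_2\Psi$. Each term of $H(W)$ commutes with $\widehat\Pi_1$ or with $\widehat\Pi_2$, so $\Phi$ and $\Psi-\Phi$ are orthogonal for the form. By (UC), $\Phi\ne0$ a.e. If $\Pi^\mu$ or $\Pi^{-\mu}$ vanishes on a set $K$, then $\Phi$ vanishes on $K^2$. Hence both projectors have rank one a.e. It follows that $\Lambda=\{\mu,-\mu\}$, that $\det R_\Psi>0$ a.e., and that $U=\mu\,\sigma\cdot\be$ with $|\be|=1$.

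Where $\phi_k\neq0$, we have $\be=\pm\phi_k^*\sigma\phi_k/|\phi_k|^2$. Thus $\be\in H^2_{\rm loc}(\Omega)$ on the open set $\Omega=\bigcup_k\{\phi_k\ne0\}$. Let $\Omega'$ be a component of $\Omega$. The continuous functions $\phi_k$ vanish on $\partial\Omega'$, so $1_{\Omega'}\phi_k\in H^1$, with gradient $1_{\Omega'}\nabla\phi_k$. By (\ref{schmidt}), $1_{\Omega'\times\Omega'}\Psi$ is in $H^1$ and is orthogonal for the form to the rest of $\Psi$. By (UC), $\Omega'$ has full measure. Hence $\Omega$ is connected and has full measure.

Equation (\ref{axis}) now holds with $K=\Omega$ and $n=0$, and we have to prove that $\be$ is constant.

\step{7}{The next order of the cusp}
Consider a point as in Step 3, with $\alpha\ne0$. Let $S$ be the Hessian of $e_x-\ri e_y$ at this point. Write $\br=\bx_1-\bx_2$ and $S(\br)=\br\cdot S\br$; all dot products are bilinear. By (\ref{pairs}) and (\ref{Qij}),
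\[
P=p\,(\up\dn+\dn\up),\qquad Q^{12}=p'\,(\up\dn+\dn\up)
\]
for scalar polynomials $p$ and $p'$. Since $P$ is antisymmetric, $p$ is odd in $\br$.

As for (\ref{Qij}), there is a function $\widetilde Q$, equal to a polynomial plus $|\br|$ times a polynomial, with
\[
\Delta\widetilde Q=2\lambda wQ+2\big(W(0)_1+W(0)_2-E\big)P .
\]
By (\ref{exp}) and (\ref{mult}), $|\Delta(\Psi-P-Q-\widetilde Q)|_\eps=o(\eps^{d+2})$. Along $\eps=\eps_j$, property (b) gives $\Psi_\eps=P_\eps+\eps Q+\eps^2\widetilde Q+o(\eps^2)$ in $H^1(\mathbb B)$, where the $P_\eps$ are polynomials of degree at most $d+2$. Since $T^\eps\Psi_\eps=0$,
\[
T_0\widetilde Q+T_1Q=-\lim\eps^{-2}\big(T^\eps P_\eps+\eps T_0Q\big)\quad\text{in measure}.
\]
By (\ref{orders}), $T_0Q$ is a polynomial. So each spin component of the expression under the limit is a sum of a bounded number of products of a function of $\bx_1$ and a function of $\bx_2$.

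Let $F$ be a component of the left-hand side. Passing to an a.e.\ convergent subsequence, we see that all determinants $\det(F(y_a,z_b))_{a,b}$ of large enough size vanish, for distinct points $y_a,z_b$ near $0$. Bordering a non-zero determinant of maximal size gives $F(\bx_1,\bx_2)=\sum c_{ab}F(\bx_1,z_b)F(y_a,\bx_2)$. Thus $F$ is smooth near some point of the diagonal. As $F$ is a polynomial plus $|\br|^{-1}$ times a polynomial, (P) shows that $F$ is a polynomial.

We apply $\Delta$ to the polynomial $T_0\widetilde Q+T_1Q$, and use (\ref{orders}) and $[T_0,w]Q^{12}=0$. This shows that
\[
2\lambda[T_0,w]Q^0+2\lambda[T_1,w]P+[\Delta,T_1](|\br|Q^{12})
\]
is a polynomial. It is also $|\br|^{-3}$ times a polynomial, so it vanishes by (P). With $\tilde q=Q^0_{\dn\up}-Q^0_{\up\dn}$, its $\up\up$ component and that of $[\Delta,T_1]P=0$ read
\begin{equation}\label{upup}
(\alpha\cdot\br)\tilde q+S(\br)p=\lambda^{-1}|\br|^3\big(S(\nabla_1)+S(\nabla_2)\big)(|\br|p'),\qquad\big(S(\nabla_1)+S(\nabla_2)\big)p=0 .
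\end{equation}
The $\dn\dn$ components are the same equations for $(\bar\alpha,\bar S,-\tilde q)$.

Use the variables $\br$ and $\bar\bx=\frac12(\bx_1+\bx_2)$. Then $S(\nabla_1)+S(\nabla_2)=2S(\nabla_\br)+\frac12S(\nabla_{\bar\bx})$, and likewise for $\Delta$. Let $p_l$ be the part of $p$ of lowest degree $l$ in $\br$. It is harmonic in $\br$, and $l$ is odd. By (\ref{Qij}), the lowest part of $p'$ is $\lambda p_l/(2l+2)$. By (\ref{upup}), $\tilde q$ has no term of degree less than $l+1$ in $\br$, so its part $\tilde q_{l+1}$ is harmonic in $\br$.

Fix $\bar\bx$ such that $p_l\not\equiv0$, and from now on write $p$ for $p_l$ and $q$ for $-(l+1)\tilde q_{l+1}$. These are homogeneous harmonic polynomials on $\R^3$. The lowest order terms of (\ref{upup}) give
\begin{equation}\label{alg}
(\alpha\cdot\br)q=(l+2)S(\br)p-|\br|^2\big(p\,\tr S+2\,\br\cdot S\nabla p\big),\qquad S(\nabla)p=0,
\end{equation}
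together with the same equations for $(\bar\alpha,\bar S,-q)$.

\step{8}{Solving the algebraic constraint}
The metric and the area form of the sphere, pulled back by $\be$, are
\[
g(u,v)={\rm Re}\big((\bar\alpha\cdot u)(\alpha\cdot v)\big),\qquad\omega(u,v)={\rm Im}\big((\bar\alpha\cdot u)(\alpha\cdot v)\big).
\]
Both belong to $W^{1,1}_{\rm loc}(\Omega)$, and $S$ is the covariant Hessian of $\be$. The polynomial $|\br|^2$ is irreducible and divides no non-zero harmonic polynomial. Eliminating $q$ between the two versions of (\ref{alg}) therefore gives
\begin{equation}\label{ckt}
(\partial_\br g)(\br,\br)=(\bar\alpha\cdot\br)S(\br)+(\alpha\cdot\br)\bar S(\br)\equiv0\pmod{|\br|^2},
\end{equation}
where $\partial_u$ denotes the derivative in the direction $u$. We claim that, almost everywhere on $\{\alpha\ne0\}$,
\begin{equation}\label{Sform}
S(\br)=-\ri(\alpha\cdot\br)(\kappa\cdot\br)+s|\br|^2\quad\text{for some }\kappa\in\R^3,\ s\in\C .
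\end{equation}
On the cone $|\br|^2=0$, parametrized by $(a^2-b^2,\ri(a^2+b^2),2ab)$, the forms of degree $j$ modulo $|\br|^2$ become the binary forms of degree $2j$. If $\omega\ne0$, then $\alpha\cdot\br$ and $\bar\alpha\cdot\br$ are coprime binary forms. By (\ref{ckt}), $\alpha\cdot\br$ divides $S(\br)$ there. This gives (\ref{Sform}) with $\kappa\in\C^3$, and (\ref{ckt}) then forces $\kappa$ to be real.

If $\omega=0$, a spin rotation about $\be$ makes $\alpha$ real. Then ${\rm Re}\,S$ is scalar by (\ref{ckt}). By (Z), we may assume $\nabla\omega=0$, which says that ${\rm Im}\,S$ is a multiple of $\alpha\alpha^T$. So (\ref{Sform}) holds with $s$ real and $\kappa$ parallel to $\alpha$.

A harmonic polynomial is determined by its class modulo $|\br|^2$. Hence (\ref{alg}) and (\ref{Sform}) give
\[
q=-\ri(l+2)\Big((\kappa\cdot\br)p-\frac{|\br|^2\partial_\kappa p}{2l+1}\Big).
\]
With $\zeta:=-\ri(l+1)s-\alpha\cdot\kappa$, equations (\ref{alg}) become
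\begin{equation}\label{zeta}
\zeta p=(\kappa\cdot\br)\partial_\alpha p+\frac{l-1}{2l+1}(\alpha\cdot\br)\partial_\kappa p,\qquad\partial_\alpha\partial_\kappa p=0,
\end{equation}
and the same holds with $(\bar\zeta,\bar\alpha)$ in place of $(\zeta,\alpha)$.

If $\omega=0$, comparing the two versions shows that $\zeta$ is real, so $s=0$. If we had $\kappa\neq0$, then (\ref{zeta}) would give $-p=\frac{3l}{2l+1}z\partial_zp$, with $z$ the coordinate along $\alpha$. No non-zero polynomial satisfies this. Using (Z) on $\{\alpha=0\}$, we conclude that
\begin{equation}\label{Szero}
S=0\quad\text{a.e. on }\{\omega=0\}.
\end{equation}

If $\omega\neq0$, then $\partial_\kappa p$ is annihilated by $\partial_\alpha$ and $\partial_{\bar\alpha}$. It is thus a harmonic function of one variable, homogeneous of even degree, hence a constant. If $\kappa\neq0$ and $l\ge3$, this constant is zero, and applying $\partial_\kappa$ to (\ref{zeta}) gives $\partial_\alpha p=\partial_{\bar\alpha}p=0$, which is impossible for $l\geq 3$. So either $\kappa=0$, and then $\zeta=0$, or $p=v\cdot\br$ with $\zeta v=(\alpha\cdot v)\kappa$. In both cases $\zeta\in\{0,\alpha\cdot\kappa\}$, and
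\begin{equation}\label{theta}
s=\ri\theta\,\alpha\cdot\kappa\quad\text{with }\theta\in\{\tfrac12,1\}.
\end{equation}

\step{9}{The area form $\omega$ vanishes}
Suppose not. Condition (\ref{ckt}) holds a.e.\ in $\Omega$. It is a first order system with constant coefficients for the traceless part $g_0$ of $g$, and its symbol is injective because $|\br|^2$ is irreducible. By elliptic regularity, $g_0$ is real-analytic. The form $g=g_0-\lambda_{\min}(g_0)$ has rank two exactly where the least eigenvalue of $g_0$ is simple. So there is a ball on which $g$ is analytic and has rank two. There, $g$ determines $\omega$ up to a sign, which is constant because $\omega\in W^{1,1}_{\rm loc}$. By (\ref{Sform}) and (\ref{theta}),
\[
(\partial_ug)(v,v)=\omega(v,u)\,\kappa\cdot v-2\theta\,\omega(v,\kappa)\,u\cdot v .
\]
Taking $u\perp v$ shows that $\kappa$ is analytic. Then $\theta\,\omega(\cdot,\kappa)$ is analytic too, so $\theta$ can be taken constant on a smaller ball. On this ball, (\ref{Sform}) expresses $\nabla^2\be$ as a smooth function of $\bx$, $\be$ and the bounded quantity $\nabla\be$, so $\be$ is smooth.

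In an oriented orthonormal frame of the sphere, with $\nabla_u$ the covariant derivative, (\ref{Sform}) reads
\begin{equation}\label{Au}
\nabla_u\alpha=\ri A_u\alpha,\qquad A_u:=\theta\,u\kappa^T-\tfrac12\kappa u^T-\tfrac12\kappa\cdot u .
\end{equation}
The sphere has curvature one, so $[\nabla_u,\nabla_v]\alpha=-\ri\omega(u,v)\alpha$. With $t=(\kappa\cdot v)u-(\kappa\cdot u)v$, this becomes
\begin{equation}\label{ricci}
\big(\partial_uA_v-\partial_vA_u+\omega(u,v)\big)\alpha=\ri[A_u,A_v]\alpha,\qquad
[A_u,A_v]=\theta^2t\kappa^T-\tfrac14\kappa t^T-\tfrac\theta2|\kappa|^2(uv^T-vu^T).
\end{equation}
Let $\nu$ be a smooth real unit field with $\alpha\cdot\nu=0$. By (\ref{Au}),
\begin{equation}\label{nu}
\alpha\cdot\partial_u\nu=\tfrac\ri2(\kappa\cdot\nu)\,\alpha\cdot u-\ri\theta(u\cdot\nu)\,\alpha\cdot\kappa .
\end{equation}

We first prove that $\kappa$ is parallel to $\nu$. Fix a point, and choose Cartesian axes such that, at this point, $\nu=(0,0,1)$, $\kappa=(k,0,\kappa_3)$ and $\omega_{12}=|\omega|>0$. In the plane of the first two axes, set
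\[
\bk=\begin{pmatrix}k\\0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad G=\frac g{|\omega|},\qquad M=-GJ=\begin{pmatrix}-G_{12}&G_{11}\\-G_{22}&G_{12}\end{pmatrix}.
\]
Then $G>0$, $\det G=1$ and $M\alpha=\ri\alpha$. For $a,b\in\{1,2\}$, put $D_{ab}=\partial_a\kappa_b$, $y_a=\partial_3\kappa_a$, $z_a=\partial_a\kappa_3$ and $\tau=D_{12}-D_{21}$. Two real $2\times2$ matrices that agree on $\alpha$ are equal, so (\ref{ricci}) yields
\begin{align}
\theta D+\tfrac12\partial_3\kappa_3&=\big(\tfrac\theta2|\kappa|^2-\tfrac14\kappa_3^2-\theta^2\bk\bk^T\big)M,\label{Ra}\\
\tfrac12yu^T-\theta uy^T+\tfrac12(y-z)\cdot u&=\kappa_3\big(\theta^2u\bk^T-\tfrac14\bk u^T\big)M\qquad(u\in\R^2),\label{Rb}\\
(\theta-\tfrac12)D+\tfrac12\tr D+(\tfrac12\tau-|\omega|)J&=\big((\tfrac14-\theta^2)\bk\bk^T+\tfrac\theta2|\kappa|^2-\tfrac14k^2\big)M .\label{Rc}
\end{align}
Here (\ref{Ra}) and (\ref{Rb}) are the normal and planar components of (\ref{ricci}) for $u$ in the plane and $v=\nu$. Equation (\ref{Rc}) is the planar component for $u,v$ along the first two axes, multiplied by $-J$ and simplified with the identity $X^TJ=J(\tr X-X)$. Applying (\ref{Rb}) to $u$ and taking the product with $Ju$, we also get
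\begin{equation}\label{Rd}
2(Ju\cdot y)|u|^2=-\kappa_3(Ju\cdot\bk)(u\cdot Mu).
\end{equation}

\textit{The case $\theta=1$.} By (\ref{Ra}) and (\ref{Rc}), $(2\bk\bk^T-3\kappa_3^2)M$ is a linear combination of $1$ and $J$. If $\kappa_3=0$, this matrix is singular, hence zero, and $k=0$. If $\kappa_3k\neq0$, then $|u|^2$ divides $u\cdot Mu$ by (\ref{Rd}). Since $\tr M=0$, we get $M=-J$. Then $\bk\bk^T$ is scalar, a contradiction. Thus $k=0$.

\textit{The case $\theta=\frac12$.} By (\ref{Rc}), $\tr D=0$, and either $\kappa_3=0$ or $M=-J$. With (\ref{Ra}) we obtain
\[
D_{12}=0,\qquad D_{21}=-\tfrac12k^2G_{22},\qquad D_{22}=\tfrac14k^2G_{12},\qquad4|\omega|=k^2G_{22}+\kappa_3^2 .
\]
Moreover, (\ref{Au}) gives $\nabla_2\alpha_1=-\frac\ri2k\alpha_2$ and $\nabla_2\alpha_2=\frac\ri2k\alpha_1$, whence $\partial_2|\omega|=\frac12k|\omega|\tr G$.

On the open set where $\kappa\cdot\nu\neq0$, we have $G=1$ and $4|\omega|=|\kappa|^2$. There (\ref{Rd}) gives $y=0$, and (\ref{Rb}) gives $z_2=-\frac12\kappa_3k$. Hence $\partial_2|\kappa|^2=-k|\kappa|^2$, while $4\partial_2|\omega|=k|\kappa|^2$. So $k=0$.

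On the interior of the set where $\kappa\cdot\nu=0$, we have $4|\omega|^2=|\nu\cdot(\kappa\times\alpha)|^2$, and $\partial_2\nu=0$ by (\ref{nu}). Applying $\partial_2$ to this identity gives
\[
k^3|\omega|\,(G_{11}G_{22}+G_{22}^2)=k^3|\omega|\,(1-G_{22}^2-\tfrac12G_{12}^2).
\]
Since $G_{11}G_{22}\ge1$, again $k=0$. The union of these two open sets is dense.

In both cases, $\kappa$ is parallel to $\nu$ on the whole ball. By (\ref{nu}), $\partial_\nu\nu=0$ and $\partial_u\nu=\frac12\kappa_3M^Tu$ for $u\perp\nu$. In particular ${\rm div}\,\nu=0$, and since $M^2=-1$,
\[
0={\rm div}(\partial_\nu\nu)=\tr\big((\nabla\nu)^2\big)+\partial_\nu\,{\rm div}\,\nu=-\tfrac12\kappa_3^2 .
\]
Hence $\kappa=0$ on the ball, and (\ref{ricci}) gives $\omega=0$ there. This is a contradiction.

\step{10}{$(*)$ holds for $N=2$}
By Step 9 and (\ref{Szero}), $S=0$ a.e.\ in the connected set $\Omega$. Thus $g=\xi\xi^T$ for a constant $\xi\in\R^3$, and $\nabla^2\be=-g\,\be$. Suppose that $\xi\neq0$. After a global spin rotation, $\be=(\sin\xi\cdot\bx,0,\cos\xi\cdot\bx)$. The matrix $\sigma\cdot\be$ then has smooth real orthonormal eigenvectors $\chi_\pm$ on all of $\R^3$, and
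\[
\Psi=f(\bx_1,\bx_2)\,\chi_+(\bx_1)\otimes\chi_-(\bx_2)-f(\bx_2,\bx_1)\,\chi_-(\bx_1)\otimes\chi_+(\bx_2).
\]
This formula defines an antisymmetric function for every $f\in H^1(\R^6)$. Its Rayleigh quotient is that of $f$ for the scalar operator
\[
-\tfrac12\Delta+v_+(\bx_1)+v_-(\bx_2)+\lambda w,\qquad v_\pm=\chi_\pm^*W\chi_\pm+\tfrac18|\xi|^2 .
\]
So $f$ is a ground state of this operator, with no symmetry constraint. The potential is real and in the Kato class, so $|f|$ is continuous and strictly positive \cite{AS}. It follows that $d=0$ in Step 2. But $\alpha\ne0$, so $P$ is odd in $\br$ by Step 7, a contradiction. Hence $\xi=0$ and $U$ is constant. This proves $(*)$ and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary 1]
~\\
\indent Case 2) of Theorem 1 is excluded, so $W'=W+c$ if $\det R>0$ a.e. Otherwise, adding to $W$ the projector onto $\ker R(\bx)$ lowers no energy and leaves that of the given state unchanged. This projector is not a constant multiple of the identity, so 1) is proved.

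For 2), suppose that $\det R=0$ on a set $K$ of positive measure, and let $\Psi$ be a pure component of the ground state. By (UC), $R_\Psi$ has rank one a.e.\ on $K$. Shrinking $K$, we may assume that one of the $\phi_k$ in a Schmidt decomposition of $\Psi$ does not vanish on $K$. With $Z=\sigma\cdot\be=2\phi_k\phi_k^*/|\phi_k|^2-1$, we have $Z_i\Psi=\Psi$ on $K^N$. Step 3 applies with $n=N$, so $\nabla\be=0$ a.e.\ on $K$.

By (Z), equation (\ref{first}) reduces to $\sum_i[Z,W]_i\Psi=0$ on $K^N$. Applying $(1-Z)_1$ and using $\Psi\neq0$ a.e., we get $(1-Z)W(1+Z)=0$, that is, $\bB\times\be=0$ a.e.\ on $K$. By (Z) again, $\partial_j\bB\times\be=0$ a.e.\ on $K$. Hence $\bB\times\partial_j\bB=0$ a.e.\ on $K$ for all $j$, contrary to the assumption.

Finally, let $\bB$ be analytic on a connected open set of full measure. If all the $\bB\times\partial_j\bB$ vanished on a common set of positive measure, they would vanish identically. Then $\bB$ would have a fixed direction on some ball, and would be collinear by analyticity.
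\end{proof}

\begin{proof}[Proof of Theorem 2]
~\\
\indent Write $\bx=(s,\bx_\perp)\in\R\times\R^2$, and set
\[
f_\pm(s)=\frac1{\cosh(s\mp1)},\qquad q(s)=\tanh(s+1)-\tanh(s-1)-\coth2 .
\]
The operators $h_\pm=-\frac12\partial_s^2+\frac12-f_\pm^2$ have spectrum $\{0\}\cup[\frac12,\infty)$, and their kernels are spanned by $f_\pm$. The addition formula for $\cosh$ gives
\begin{equation}\label{ladder}
-f_+'+qf_+=-\frac{f_-}{\sinh2},\qquad f_-'+qf_-=-\frac{f_+}{\sinh2}.
\end{equation}
For $\beta>0$ and $J$ as in Step 9, let $\chi_+$ and $\chi_-$ be the columns of $e^{\beta sJ}$, and define
\[
W_\parallel(s)=e^{\beta sJ}\begin{pmatrix}\frac12-f_+^2&\beta q\\\beta q&\frac12-f_-^2\end{pmatrix}e^{-\beta sJ}-\frac{\beta^2}2 .
\]
In the rotating frame, $h_\parallel=-\frac12\partial_s^2+W_\parallel$ becomes ${\rm diag}(h_+,h_-)+\beta(q\sigma^x-J\partial_s)$. By (\ref{ladder}), the space $\mathcal E={\rm span}(f_+\chi_+,f_-\chi_-)$ is invariant under $h_\parallel$, with eigenvalues $\pm\beta/\sinh2$. The term of order $\beta$ is a relatively bounded perturbation, so for small $\beta$ the rest of the spectrum lies above $\frac14$.

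Let $n=N/2$. Choose a bounded analytic $v$ on $\R^2$ such that the lowest $n$ eigenvalues of $-\frac12\Delta+v$ lie in an interval of length $\frac18$ and are separated by a gap from the rest of the spectrum. A suitable dilation of
\[
-\tfrac12n(n+1)\cosh^{-2}(y_1)-(n+1)^2\cosh^{-2}\big((n+1)y_2\big)
\]
has this property. Let $g_1>0,g_2,\dots,g_n$ be corresponding orthonormal eigenfunctions, and set $W=W_\parallel(s)+v(\bx_\perp)$. For small $\beta$, the $N$-dimensional space $\mathcal F=\mathcal E\otimes{\rm span}(g_1,\dots,g_n)$ is the lowest spectral subspace of $-\frac12\Delta+W$, and there is a gap above it.

For $\be=(\sin2\beta s,0,\cos2\beta s)$, we have $(\sigma\cdot\be)\chi_\pm=\pm\chi_\pm$. Hence $\mathcal F$ is invariant under $\sigma\cdot\be$, and it remains the lowest spectral subspace of $-\frac12\Delta+W+t\,\sigma\cdot\be$ for small $|t|$. The Slater determinant of $\mathcal F$ is therefore the non-degenerate ground state for all these $t$. Its density is
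\[
R=\frac12\sum_{j=1}^n|g_j|^2\,\big(f_+^2\chi_+\chi_+^*+f_-^2\chi_-\chi_-^*\big),\qquad\bmg=\frac12\sum_{j=1}^n|g_j|^2\,(f_+^2-f_-^2)\,\be .
\]
Thus $\det R>0$ everywhere, and $\bmg$ is not collinear. The field $\bB$ is not collinear either, since a non-degenerate ground state in a collinear field has collinear magnetization.
\end{proof}

\end{document}
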